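# Optimal Quantum Phase Estimation under Global Depolarizing Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian phase estimation keeps learning after the coherence time $T_2$ of a device has been reached. We determine how fast any algorithm can learn under global depolarizing noise. We give the exact maximum Fisher information of all adaptive protocols, for every number $N$ of calls to the unitary and every $T_2$. We also give an algorithm whose root-mean-square error is minimax up to an additive $O(1/N)$, uniformly in $T_2\ge1$. For $N\gg T_2\gg1$, error $\Delta$ costs $N\simeq(e/2)/(T_2\Delta^2)$ calls, and no protocol costs less. This is a quarter of the cost of the best algorithm built from Hadamard tests, Bayesian or otherwise. The algorithm uses one control qubit, a few idle flag qubits and partial measurements.

*Introduction*—Phase estimation underlies factoring and the computation of molecular energies. Without full error correction, its cost is set by decoherence. Paesani *et al.* [1] ran the Bayesian algorithm of Wiebe and Granade [2] on a photonic chip. Under emulated depolarizing noise they found that iterative phase estimation [3] fails abruptly, while the Bayesian algorithm goes on learning at a polynomial rate.

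Later work made this rate quantitative. For $N\gg T_2\gg1$, a root-mean-square error $\Delta$ costs

$$N\simeq \frac{\mathcal C}{T_2\Delta^2}$$

calls, and algorithms differ in the constant $\mathcal C$. The Hadamard tests used in Ref. [1] cannot go below the Ramsey value $\mathcal C=2e$ [4], which adaptive Bayesian schemes approach [5]. Dutkiewicz *et al.* [6] obtained $\mathcal C\approx20$ with a multi-qubit control register, and pointed to the remaining gap to the information-theoretic bounds.

Results on neighboring problems give smaller constants when translated to this setting. Work on amplitude estimation shows that a large register measured at the end of the circuit gives $\mathcal C=e$ [7]. For erasure qubits, Arieli, Retzker and Gefen [8] monitor the erasures and restart at once, which gives $\mathcal C\approx1.54$. The channel-extension bound for erasure gives $\mathcal C\ge1$ [9], and is attainable with noiseless ancillas [10].

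Here we close this gap from both sides.

| Protocol or bound | $\mathcal C$ |
|---|---|
| Sine-state phase estimation [6] | $\approx20$ |
| Best use of Hadamard tests, including those of Ref. [1] | $2e\approx5.44$ |
| Unitary circuits measured at the end [7] | $e\approx2.72$ |
| Monitoring, restarts and complete readout [8] | $\approx1.54$ |
| **Algorithm and lower bound of this work** | $e/2\approx1.36$ |
| Previous lower bound [9] | $1$ |

Several ingredients are known. Faults have been detected by checking a known state [11], and restarts are used in Ref. [8]. Oh, Lie and Lim [12] hold a sensor at its most productive response by weak measurement, under relaxation noise and building on earlier qubit protocols; see also Refs. [13,14]. Step-by-step bounds on the growth of Fisher information appear in Ref. [15]. What is new here is a bound that tracks the time since the last fault, the exact optimum that follows from it, and a minimax guarantee for a completely unknown phase.

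*Phase estimation*—Let $U|\psi\rangle=e^{i\phi}|\psi\rangle$. A *call* applies controlled-$U$. After each call, independently and with probability $1-\eta$, a *fault* replaces the state of the whole register by the maximally mixed state. Faults are not announced, and $\eta=e^{-1/T_2}$ is known.

A protocol may use any finite number of qubits and may prepare $|\psi\rangle$. Between calls it may apply any noiseless operation or measurement, chosen from earlier outcomes. Only the classical record is protected from faults. The cost is the maximum number $N$ of calls. This is the global depolarizing model used in Ref. [6], with mid-circuit operations allowed.

A Hadamard test with $M$ calls and reference phase $\theta$ then returns $0$ with probability

$$\eta^M\cos^2\frac{M(\phi-\theta)}2+\frac{1-\eta^M}{2}.\tag{1}$$

This is the likelihood of Ref. [1], with phases in radians. Its Fisher information is at most $M^2\eta^{2M}\le MT_2/(2e)$. By the chain rule, any adaptive sequence of such tests therefore collects at most $NT_2/(2e)$.

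We study two figures of merit.

- $F_N$ is the supremum, over all protocols, of the Fisher information about $\phi$ in the record. Here $U$ is taken to act as the identity on the complement of $|\psi\rangle$.
- $\Delta_N$ is the infimum, over all protocols, of $\sup_U(\mathbb E|\hat\phi-\phi|^2)^{1/2}$. The supremum is over all $U$ with eigenvector $|\psi\rangle$, and distances are taken on the circle.

Both are governed by the numbers

$$a=\frac{\eta}{1-\eta},\qquad m=\lceil a\rceil,\qquad f=\eta^m\left[(1-\eta)m^2+a\right].\tag{2}$$

Since $a$ and $m$ are $T_2+O(1)$, we have $f=2T_2/e+O(1)$ for large $T_2$.

*Flagged partial readout*—The algorithm first finds a coarse estimate $\theta$ from Hadamard tests (Appendix A). It then prepares the control in $|+\rangle$ and follows each call by the phase gate $\mathrm{diag}(1,e^{-i\theta})$. Put $\delta=\phi-\theta$ and $|{\perp}\rangle=-i|-\rangle$. In the absence of faults the control has the form

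$$\cos\tfrac x2\,|+\rangle+\sin\tfrac x2\,|{\perp}\rangle ,$$

and each call adds $\delta$ to $x$. The slope $y=\partial x/\partial\delta$ grows by one per call, and the stored quantum Fisher information is $y^2$.

The register also contains $k$ flag qubits in $|0\rangle$, which are measured after every call. A fault raises a flag with probability $1-2^{-k}$, and the register is then prepared afresh.

One flag doubles as a meter. A *partial readout* with parameters $c^2+s^2=1$ applies

$$|+\rangle|0\rangle\mapsto|+\rangle|0\rangle,\qquad |{\perp}\rangle|0\rangle\mapsto c|{\perp}\rangle|0\rangle+s|+\rangle|1\rangle ,$$

and measures the meter in the basis $|\pm\rangle$. At $\delta=0$ this reduces the slope to $cy$ and moves Fisher information $s^2y^2$ into the record, where faults cannot reach it.

A call made at slope $y$ changes the expected total information by

$$g(y)=\eta(y+1)^2-y^2=a-(1-\eta)(a-y)^2 .\tag{3}$$

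The algorithm therefore lets the slope rise to $a$ and then holds it there by partial readouts. Its estimate is a weighted sum of the meter outcomes (Appendix B).

*Results*—This policy cannot be improved at any $N$.

**Theorem 1.** *For all $N\ge1$ and $0<\eta<1$,*

$$F_N=\sum_{t=1}^{\min(N,m)}(2t-1)\eta^t+\max(N-m,0)\,f\;\le\; fN .\tag{4}$$

The reason is that a protocol, however large its register, cannot hold quantum Fisher information above $j^2$ at $j$ calls after a fault (Appendix E). If this constraint is dropped, Eq. (3) gives only the earlier bound $aN$.

Equation (4) describes the whole crossover from Heisenberg scaling. As $T_2\to\infty$ at fixed $n=N/T_2$,

$$\frac{F_N}{T_2^2}\to\begin{cases}2-2(1+n)e^{-n},&n\le1,\\[2pt] 2n/e+2-6/e,&n\ge1.\end{cases}$$

Fisher information is a local quantity. The next result needs no prior knowledge of $\phi$.

**Theorem 2.** *There is an absolute constant $C$ such that, for all $N\ge1$ and $T_2\ge1$,*

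$$\frac1{\sqrt{F_N+4}}\le\Delta_N\le\frac1{\sqrt{fN}}+\frac CN .\tag{5}$$

*In particular, $\Delta_N=(fN)^{-1/2}+O(1/N)$ uniformly in $T_2$. The upper bound is achieved with one control qubit and at most $\max(0,\lceil3\log_2(N/T_2)\rceil)$ flags.*

Thus the error is $O(1/N)$ for $N\le T_2$, and the optimal constant for $N\gg T_2\gg1$ is $\mathcal C=e/2$.

The gain is already present at the coherence times studied in Ref. [1]. At $T_2=32$, Eq. (2) gives $f\approx23.2$ per call, against $16/e\approx5.89$ for the best Hadamard test. At $T_2=4$ the values are $2.60$ and $0.74$.

Checks need not follow every call. Treating $M$ calls as one step gives information $Mf(\eta^M)$ per call. For $M=T_2/10$ this is $0.70\,T_2$, or $95\%$ of $2T_2/e$.

The algorithm also tolerates errors that the flags cannot see, and it can run with a single ancilla.

**Theorem 3.** *Let $T_2\ge1$.*

*(a) Suppose each call also dephases the control, multiplying its equatorial Bloch vector by a known $\lambda$ with $\varepsilon=(1-\lambda)/(1-\eta)\le1/4$. Suppose each meter outcome and each Hadamard-test outcome is flipped independently with known probability $(1-v)/2$, where $0<v\le1$. Then the algorithm has root-mean-square error at most*

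$$\frac{1+C\varepsilon}{v\sqrt{fN}}+\frac{C_v}{N},\tag{6}$$

*where $C_v$ depends only on $v$.*

*(b) In the original noise model, suppose the check after each call also tests whether the target, of dimension $d$, is in $|\psi\rangle$. Then any $k\ge1$ with $q=1/(2^kd)\le1/12$ gives root-mean-square error at most $(1+Cq)/\sqrt{fN}+C/N$.*

Gaussian jitter of variance $\sigma_{\rm phase}^2$ on each phase gate corresponds to $\lambda=e^{-\sigma_{\rm phase}^2/2}$. Visibility $v$ multiplies the Hadamard-test bound by $v^2$ as well, so readout errors of this kind leave the advantage intact. Part (b) shows that, for a large target, one control and one meter come within $1+O(1/d)$ of the optimal leading term.

The proof of Theorem 1 also applies to a single erasure qubit with equal erasure rates $\Gamma$ and no protected quantum memory. In the limit of short steps its optimal information rate is $2/(e\Gamma)\approx0.736/\Gamma$. In the same normalization, the protocol of Ref. [8] gives $0.648/\Gamma$. That work left open what coherent control adds to erasure detection, and Theorem 1 answers the question in this case.

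*Conclusion*—The polynomial learning rate observed in Ref. [1] has an exact optimum under global depolarizing noise, and one control qubit with flags attains it. The results are analytic, and all numbers quoted for our protocol are evaluations of the formulas above.

They have two limitations. First, the flag checks and the gates between calls are assumed ideal, apart from the errors in Theorem 3. Second, flags help only when faults affect the rest of the register or are otherwise heralded. Noise on the control alone also produces Eq. (1), and we make no claim of optimality for that model.

## Appendix A: Coarse estimate from Hadamard tests

Throughout the appendices, $T=T_2$, $b=a+1$ and $n=N/T$. The constants $C$ and $C_v$ may change from line to line. For $T\ge1$ we use

$$T\le b\le2T,\qquad b/2\le m\le b,\qquad T/13\le f\le T .\tag{A1}$$

These follow from $1-\eta\le1/T$, from $T/(e-1)\le a\le T$, and from $\eta^ma\le f\le a$. The inequality $f\le a$ holds because $f$ is an average of values of $g$ (Appendix E).

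Under the noise of Theorem 3(a), a Hadamard test with $M\le T$ calls has visibility

$$v(\eta\lambda)^M\ge v(1-\varepsilon)/e\ge v/4 .$$

We use robust phase estimation [16], and include a proof because we need a sixth moment.

**Lemma 1.** *For every $K\ge1$, Hadamard tests using at most $K$ calls return $\theta$ with*

$$\left(\mathbb E|\theta-\phi|^6\right)^{1/6}\le \frac{C_v}{\sqrt{K\min(K,T)}} .$$

*Proof.* Put $\kappa=v^2/(64\pi^2)$, and fix an integer $B\ge1$ with $e^{-\kappa B}\le2^{-7}$. For $K<8B$ the claim is trivial. Otherwise let $J$ be the largest integer with $2^J\le\min(T,K/(8B))$, and let $\nu=\lfloor K/2^{J+3}\rfloor\ge B$.

At each level $j=0,\dots,J$, measure both quadratures with $M=2^j$, each $\nu_j=\nu+B(J-j)$ times. This uses at most $2^{J+2}(\nu+B)\le K$ calls.

The two sample means form a complex number $\zeta_j$ with expectation $V_je^{i2^j\phi}$, where $V_j\ge v/4$. Let $\xi_j\in[0,\pi]$ be the error of $\arg\zeta_j$. Elementary geometry gives $\xi_j\le\pi|\zeta_j-\mathbb E\zeta_j|/V_j$. Hoeffding's inequality then yields

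$$\Pr(\xi_j\ge u)\le4e^{-\kappa\nu_ju^2}.$$

Set $\theta_0=\arg\zeta_0$. Let $\theta_j$ be the solution of $2^j\theta_j=\arg\zeta_j \pmod{2\pi}$ nearest to $\theta_{j-1}$, and output $\theta=\theta_J$. Then $|\theta_j-\theta_{j-1}|\le\pi/2^j$.

If $\xi_i<\pi/3$ for all $i\le j$, induction gives $|\theta_j-\phi|=\xi_j/2^j$. Indeed, the solution at that distance from $\phi$ lies within $\pi/2^j$ of $\theta_{j-1}$, so it is the one selected. If $j$ is the first level with $\xi_j\ge\pi/3$, then

$$|\theta_J-\phi|\le(2\pi/3+2\pi)/2^j<9/2^j .$$

Hence

$$\mathbb E|\theta-\phi|^6\le2^{-6J}\,\mathbb E\xi_J^6+\sum_{j=0}^J4e^{-\kappa\nu}2^{-7(J-j)}\left(\frac9{2^j}\right)^6\le \frac{C_v}{(4^J\nu)^{3}} .$$

Finally, $4^J\nu\ge K\min(T,K/(8B))/32$. ∎

## Appendix B: The partial-readout algorithm

A *run* is a sequence of calls with no restart. For its $j$th call define

$$z_j=\min(j,a),\quad y_j=z_{j-1}+1,\quad c_j=z_j/y_j,\quad s_j=\sqrt{1-c_j^2},\quad w_j=s_jy_j ,$$

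with $z_0=w_0=0$. Thus $y_j$ and $z_j$ are the ideal slopes before and after the readout. The sequence $y_j$ is nondecreasing and at most $b$, and $y_{j+1}=c_jy_j+1$. The weights satisfy

$$w_j^2=\begin{cases}0,&j<m,\\ m^2-a^2,&j=m,\\ 2a+1,&j>m,\end{cases}\qquad\text{so that } w_j^2\le2b .$$

**Algorithm 1.**

1. If $n<64$, return the estimate of Lemma 1 with $K=N$.
2. Otherwise obtain $\theta$ from Lemma 1 with $K=\lceil\sqrt{NT}\rceil$. Put $L=N-K$ and $k=\lceil3\log_2n\rceil$.
3. Prepare $|+\rangle|\psi\rangle|0\rangle^{\otimes k}$. Set $j=0$ and $S=0$.
4. Repeat the following $L$ times.
   - Make a call, apply $\mathrm{diag}(1,e^{-i\theta})$ to the control, and measure the flags.
   - If a flag is raised, prepare the register afresh and set $j=0$.
   - Otherwise increase $j$ by one. If $j\ge m$, make a partial readout with $(c_j,s_j)$, obtain $\sigma=\pm1$, add $w_j\sigma$ to $S$, and reset the meter.
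5. Let $\hat\delta$ be $S/G$ clipped to $[-1/T,1/T]$. Return $\theta+\hat\delta$.

The normalization $G$ is defined in Appendix C. For $\lambda=v=1$ it equals $\eta^m(m^2-a^2)+(L-m)f$.

Consider one fault-free run of fixed length, with the additional noise of Theorem 3(a). Let $r_j=(X_j,Y_j)$ be the Bloch vector of the control just before the $j$th readout, averaged over earlier outcomes. Its third component is zero. Put $\tilde y_j=\partial_\delta Y_j|_{\delta=0}$ and

$$S=\sum_jw_j\sigma_j,\qquad W=\sum_jw_j^2,\qquad \widetilde W=v\sum_jw_js_j\tilde y_j .$$

**Lemma 2.** *For every real $\delta$,*

$$(1-2\varepsilon)y_j\le\tilde y_j\le y_j,\tag{B1}$$

$$|\mathbb ES-\delta\widetilde W|\le b^2|\delta|^3W,\tag{B2}$$

$$\operatorname{Var}S\le\left(1+12\varepsilon+12b^2\delta^2\right)W.\tag{B3}$$

*Proof.* In the basis $|+\rangle,|{\perp}\rangle$, the state and the Kraus operators of a readout are

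$$\rho=\begin{pmatrix}1-p&Y/2\\Y/2&p\end{pmatrix},\quad p=\frac{1-X}2,\qquad K_\sigma=\frac1{\sqrt2}\begin{pmatrix}1&\sigma s\\0&c\end{pmatrix}.$$

Multiplying out,

$$\mathcal A\rho:=\sum_\sigma K_\sigma\rho K_\sigma^\dagger=\begin{pmatrix}1-c^2p&cY/2\\cY/2&c^2p\end{pmatrix},\qquad 
\mathcal B\rho:=\sum_\sigma\sigma K_\sigma\rho K_\sigma^\dagger=\begin{pmatrix}sY&scp\\scp&0\end{pmatrix}.$$

Including readout flips, $\mathbb E\sigma_j=vs_jY_j$. With $R_\delta$ the rotation by $\delta$, the Bloch vector obeys

$$r_{j+1}=\lambda R_\delta\,\bar r_j,\qquad \bar r_j=(s_j^2+c_j^2X_j,\;c_jY_j),\qquad \bar r_0=(1,0).\tag{B4}$$

By reflection symmetry, $X_j$ is even in $\delta$ and $Y_j$ is odd.

*Values at $\delta=0$.* Let $u_j=1-X_j(0)\ge0$. Equation (B4) gives $u_1=1-\lambda$ and $u_{j+1}\le(1-\lambda)+c_ju_j$. Comparison with the recursion for $y_j$ gives $u_j\le(1-\lambda)y_j\le\varepsilon$.

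Also $\tilde y_1=\lambda$ and $\tilde y_{j+1}=\lambda(c_j\tilde y_j+1-c_j^2u_j)$. The deficit $d_j=y_j-\tilde y_j$ therefore satisfies

$$0\le d_{j+1}=(1-\lambda)y_{j+1}+\lambda(c_jd_j+c_j^2u_j)\le c_jd_j+2\varepsilon .$$

Hence $d_j\le2\varepsilon y_j$, which is (B1).

*Derivatives.* We claim that $|\partial_\delta^lr_j|\le l!\,y_j^l$ for $l=1,2,3$ and all $\delta$. This is clear for $j=1$. Assume it for $j$, and write $z=z_j$ and $y=y_{j+1}=z+1$. Then $|\bar r_j|\le1$ and

$$|\partial_\delta^l\bar r_j|\le c_j\,l!\,y_j^l\le l!\,zy^{l-1}.$$

Leibniz's rule bounds the first three derivatives of $r_{j+1}$ by

$$1+z=y,\qquad 1+2z+2zy\le2y^2,\qquad 1+3z+6zy+6zy^2\le6y^3 .$$

This proves the claim. Taylor's theorem and parity now give

$$|Y_j-\tilde y_j\delta|\le y_j^3|\delta|^3,\qquad p_j\le p_*:=\tfrac12\left(\varepsilon+b^2\delta^2\right).$$

Multiply the first inequality by $vw_js_j$ and sum over $j$. Since $w_js_jy_j=w_j^2$ and $y_j\le b$, this gives (B2).

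*Covariances.* For $i<j$, the covariance of $\sigma_i$ and $\sigma_j$ is $v^2s_j$ times the $Y$ component of the traceless operator $\mathcal B\rho_i-s_iY_i\,\mathcal A\rho_i$, propagated by the averaged dynamics to just before readout $j$. Before propagation, this operator has Bloch vector

$$2s_ic_i\left(c_ip_iY_i,\;p_i-Y_i^2/2\right).$$

Positivity of $\rho_i$ gives $Y_i^2\le4p_i$, so this vector has length at most $3s_ic_ip_i$. A call does not increase the length, and the averaged readout $l$ multiplies it by at most $c_l$. Thus

$$|\operatorname{Cov}(\sigma_i,\sigma_j)|\le3p_*s_is_j\prod_{i<l<j}c_l .$$

Since $s_j^2\le2(1-c_j)$, telescoping gives $\sum_{j>i}s_j^2\prod_{i<l<j}c_l\le2$. Using $w_js_j\le bs_j^2$, we obtain

$$\operatorname{Var}S\le W+12p_*b\sum_iw_is_i .$$

Whenever $w_i\ne0$ we have $y_i\ge m\ge b/2$, so $bw_is_i\le2w_i^2$. This proves (B3). ∎

## Appendix C: Estimation error when all faults are detected

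We first prove Eq. (6) for the *heralded process*, in which every fault in step 4 causes a restart. For $n<64$, Lemma 1 already gives error at most $C_v/N$. So let $n\ge64$. By (A1),

$$L-m\ge N\left(1-4n^{-1/2}\right)\ge N/2 .$$

Let $A_t$ be the *age* after call $t$ of step 4, meaning the number of calls since the last fault or since the start. It satisfies $\Pr(A_t\ge j)=\eta^j$ for $j\le t$. The pattern of faults is independent of $\delta$.

From now on $S$, $W$ and $\widetilde W$ denote totals over all runs. Define

$$H=\mathbb EW,\qquad G=\mathbb E\widetilde W .$$

Neither depends on $\delta$. For $t>m$,

$$\mathbb Ew_{A_t}^2=(1-\eta)\eta^m(m^2-a^2)+\eta^{m+1}(2a+1)=f ,$$

where we used $\eta(2a+1)-(1-\eta)a^2=a$. Together with (B1), this gives

$$H\ge f(L-m),\qquad G\ge v(1-2\varepsilon)H .\tag{C1}$$

Next write $\widetilde W=\sum_tZ_t$, where $Z_t\in[0,2b]$ is a function of $A_t$. For $t'>t$, split $Z_{t'}$ according to whether a fault occurs in $(t,t']$. The part with a fault is independent of $Z_t$. The other part vanishes outside an event of probability $\eta^{t'-t}$. Therefore $|\operatorname{Cov}(Z_t,Z_{t'})|\le4b^2\eta^{|t'-t|}$, and

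$$\operatorname{Var}\widetilde W\le4b^2L(1+2a)\le8Lb^3 .$$

Given the pattern of faults, the runs are independent, so (B2) and (B3) hold for the totals. Decompose the error into conditional variance and conditional bias, and use $W\le2bL$. For fixed $\delta$,

$$\mathbb E\left(\frac SG-\delta\right)^2\le\frac{H(1+12\varepsilon+12b^2\delta^2)+16Lb^3\delta^2+8L^2b^6\delta^6}{G^2}.$$

If $|\delta|\le1/T$, clipping does not increase the error. Otherwise $(\hat\delta-\delta)^2\le4\delta^2\le4T^4\delta^6$. With (A1) and (C1), we obtain for every $\delta\in(-\pi,\pi]$

$$\mathbb E\left[(\hat\delta-\delta)^2\,\middle|\,\delta\right]\le\frac{1+C\varepsilon+Cn^{-1/2}+CT^2\delta^2}{v^2fN}+\frac{CT^4\delta^6}{v^2}.\tag{C2}$$

Since $K\ge T\sqrt n$, Lemma 1 gives

$$\mathbb E\,T^2\delta^2\le C_vn^{-1/2},\qquad \mathbb E\,T^4\delta^6\le \frac{C_v}{T^{2}n^{3/2}}\le\frac{C_vn^{-1/2}}{fN}.$$

Averaging (C2) over $\delta$ yields

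$$\mathbb E|\hat\phi-\phi|^2\le\frac{1+C\varepsilon+C_vn^{-1/2}}{v^2fN}.\tag{C3}$$

Take square roots and use $n^{-1/2}/\sqrt{fN}\le\sqrt{13}/N$. This proves Eq. (6) for the heralded process. The argument never uses the action of $U$ outside $|\psi\rangle$.

## Appendix D: Missed faults

*Flags only.* A fault leaves all flags at zero with probability $2^{-k}$. The actual and heralded processes can be coupled so that they agree unless this happens. For every $\delta$, the probability that it ever happens is at most

$$L(1-\eta)2^{-k}\le n\,2^{-k}\le n^{-2}.$$

Because of the clipping, the squared error is always at most $2\delta^2+2/T^2$. Missed faults therefore add at most

$$\frac{C_v}{n^2T^2}\le\frac{C_v}{nfN}$$

to (C3), which is absorbed in its last term. This proves Theorem 3(a). Setting $\lambda=v=1$ gives the upper bound in Theorem 2.

*Flags and a test of the target.* A fault now passes the check with probability $q$. When it does, the target is in $|\psi\rangle$, the flags are zero, and the control is maximally mixed. The process is therefore exactly a heralded process, with parameters

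$$\eta'=\eta+(1-\eta)q,\qquad \lambda=\eta/\eta',\qquad v=1 .$$

The Hadamard tests have visibility $\eta^M=(\eta'\lambda)^M$, as Appendix A requires. Since $\eta'\ge1/e$ and $q\le1/12$,

$$\frac{1-\lambda}{1-\eta'}=\frac q{\eta'(1-q)}\le\frac{eq}{1-q}\le\frac14 .$$

Run Algorithm 1 with $\eta'$ in place of $\eta$ and with the given $k$. Appendix C bounds its error by $(1+Cq)/\sqrt{f(\eta')N}+C/N$.

Appendix E shows that $f=\mathbb E\max_{0\le y\le A}g(y)$, where $\Pr(A\ge j)=\eta^j$. The function $g$ increases with $\eta$, and $A$ increases stochastically with $\eta$. Hence $f(\eta')\ge f(\eta)$, which proves Theorem 3(b).

## Appendix E: The limit for all protocols

We use four standard properties of the quantum Fisher information [17],

$$\mathcal F(\rho,\dot\rho)=\sup_{\Lambda=\Lambda^\dagger}\left[2\operatorname{Tr}\dot\rho\Lambda-\operatorname{Tr}\rho\Lambda^2\right].$$

1. It does not increase under parameter-independent channels.
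2. For a state $\bigoplus_xp_x\rho_x$, it equals the classical Fisher information of $p$ plus $\sum_xp_x\mathcal F(\rho_x,\dot\rho_x)$.
3. At fixed $\rho$, its square root is a seminorm in $\dot\rho$.
4. For a projector $P$, $\mathcal F(\rho,i[P,\rho])\le4\operatorname{Var}_\rho P\le1$.

We write the proof for discrete records. For continuous records, sums become integrals.

*Upper bound in Theorem 1.* Controlled-$U$ equals $e^{i\phi P}$ with $P=|1\rangle\langle1|\otimes|\psi\rangle\langle\psi|$. By properties 3 and 4, it raises $\sqrt{\mathcal F}$ by at most one.

Take any protocol, padded to exactly $N$ calls, and fix the pattern of faults. Consider the joint state of the record and the register after call $t$ and the operations that follow it. Write its quantum Fisher information as

$$I_t=J_t+Q_t ,$$

where $J_t$ is the Fisher information of the record and $Q_t=\sum_xp_x\mathcal F(\rho_x,\dot\rho_x)$. These quantities depend only on the first $t$ entries of the pattern, and $I_0=0$. Each kind of step acts as follows.

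- A call without a fault leaves $J$ unchanged. It replaces $Q$ by at most $\sum_xp_x(\sqrt{\mathcal F(\rho_x,\dot\rho_x)}+1)^2\le(\sqrt Q+1)^2$.
- A call with a fault leaves $J$ unchanged and sets $Q=0$.
- An operation between calls cannot increase $I$. It cannot decrease $J$, because the record is kept. Hence it cannot increase $Q$.

Let $A_t$ be the age after call $t$. By induction,

$$\sqrt{Q_t}\le A_t .\tag{E1}$$

Let $\chi_{t+1}$ be the indicator that call $t+1$ has no fault. The same three facts give

$$I_{t+1}\le I_t-Q_t+\chi_{t+1}\left(\sqrt{Q_t}+1\right)^2 .$$

Now average over the pattern. The variable $\chi_{t+1}$ has mean $\eta$ and is independent of $Q_t$. By Eq. (3), $g$ increases on $[0,a]$ and is maximal at $a$. With (E1),

$$\mathbb EI_{t+1}-\mathbb EI_t\le\mathbb E\,g\!\left(\sqrt{Q_t}\right)\le\mathbb E\,g(\min(A_t,a)).$$

The law of the pattern does not depend on $\phi$, and revealing the pattern can only increase the Fisher information of the record. That information is therefore at most

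$$\mathbb EJ_N\le\mathbb EI_N\le\sum_{t=0}^{N-1}\mathbb E\,g(\min(A_t,a)).\tag{E2}$$

To evaluate the sum, use the telescoping identity $\sum_{j<l}\eta^jg(j)=\eta^ll^2$. For $t<m$ the summand is

$$(1-\eta)\eta^tt^2+\eta^tg(t)=(2t+1)\eta^{t+1}.$$

For $t\ge m$ it is

$$(1-\eta)\eta^mm^2+\eta^ma=f .$$

The summands are nondecreasing in $t$, because $A_t$ is stochastically increasing. So (E2) equals the expression in Eq. (4) and is at most $fN$.

The argument is unchanged if faults are announced to the protocol, or if they replace the register by any other state independent of $\phi$.

*Attainment in Theorem 1.* Run step 4 of Algorithm 1 for $N$ calls in the heralded process, with $\lambda=v=1$. Make the readout after the last call complete, with $c=0$, $s=1$ and weight $y_j$.

At $\delta=0$ the control stays in $|+\rangle$, and the outcomes are independent fair signs. Moreover $\tilde y_j=y_j$. Hence

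$$\partial_\delta\mathbb ES=\operatorname{Var}S=\mathbb EW .$$

By the Cramér–Rao inequality, the record has Fisher information at least $(\partial_\delta\mathbb ES)^2/\operatorname{Var}S=\mathbb EW$. Summing $w_j^2=y_j^2-z_j^2$, with the final $z$ replaced by zero, gives

$$\mathbb EW=\sum_{t=0}^{N-1}\mathbb E\left[\eta(z_{A_t}+1)^2-z_{A_t}^2\right].$$

This is the right side of (E2).

With $k$ flags, $\mathbb ES$ and $\mathbb ES^2$ are trigonometric polynomials in $\delta$ of degree at most $N$. They converge to their heralded counterparts as $k\to\infty$, and so do their derivatives. The supremum $F_N$ therefore equals (E2). This proves Theorem 1.

*Lower bound in Theorem 2.* The van Trees inequality [18] states that the Bayesian mean squared error is at least $1/(\bar F+F_{\rm prior})$. Here $\bar F$ is the Fisher information averaged over the prior, and $F_{\rm prior}$ is the Fisher information of a smooth prior density that vanishes at the ends of its interval.

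Take the prior $(2/\pi)\cos^2\phi$ on $[-\pi/2,\pi/2]$, for which $F_{\rm prior}=4$. Replace any estimate $\hat\phi$ by $\arcsin(\sin\hat\phi)$. This map is 1-Lipschitz on the circle and fixes the interval, so the resulting real error is at most the original circular error. Therefore

$$\Delta_N^2\ge\frac1{F_N+4}.$$

Finally, by Eq. (4) and (A1),

$$(F_N+4)^{-1/2}\ge(fN)^{-1/2}-2(fN)^{-3/2}\ge(fN)^{-1/2}-C/N .$$

This completes the proof of Theorem 2.
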